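# A SHARP COMPUTATIONAL THRESHOLD FOR LIKELIHOOD INFERENCE IN DISCRETELY OBSERVED DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

This paper determines when likelihood inference for a discretely observed $d$-dimensional diffusion with gradient drift is possible in polynomial time. Let $\Delta$ be the sampling interval, and let $-\kappa$ bound from below the Hessian of the potential in the Girsanov exponent. For $\Delta<\pi/\sqrt\kappa$ we construct a positive, unbiased and a.s. continuous estimator of the likelihood which attains any relative accuracy at a cost polynomial in $d$. For $\Delta>\pi/\sqrt\kappa$ we construct one-parameter models in which the MLE has error $\mathcal O(n^{-1/2})$, uniformly in $d$, while any estimator needs order $2^{d/2}/n$ evaluations of the drift even to find the sign of the parameter. This lower bound is unconditional and concerns data generated by the model itself. We also give versions for explicit models, under a cryptographic assumption, and for stationary diffusions.

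**1. Introduction.** We study how the cost of inference for a discretely observed diffusion depends on its dimension. We show that the cost changes from polynomial to exponential at an explicit value of the sampling interval.

Consider the stochastic differential equation (SDE)

$$dV_s=\nabla A(V_s;\theta)\,ds+dB_s,\qquad V_s\in\mathbf R^d,\tag{1}$$

where $B$ is a Brownian motion and $\theta\in\Theta=[-1,1]^\ell$. The data are $V_0,V_\Delta,\dots,V_{n\Delta}$, and the likelihood is

$$\mathfrak L_n(\theta)=\prod_{i=1}^n p_\Delta(V_{(i-1)\Delta},V_{i\Delta};\theta),$$

where $p_\Delta$ is the transition density. This density is rarely available. It has been approximated by expansions [1] and by importance sampling [11], or bypassed by imputing diffusion bridges [20].

Beskos, Papaspiliopoulos and Roberts [4] used the Exact Algorithm (EA) of [3] to obtain unbiased and a.s. continuous estimators of $\mathfrak L_n$ for scalar models. They proposed (1) as the multivariate setting for their method. Exact simulation has since been extended to general multivariate diffusions [7], and recently to such diffusions and their bridges at finite expected cost [6]; see also [9].

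Finite cost is not the same as feasible cost. For $d$ independent copies of a scalar model, the acceptance probability of EA is a product of $d$ numbers smaller than one. Forward simulation of (1), in contrast, is polynomial in $d$. One would like to know whether a better algorithm can make inference polynomial too. We know of no earlier lower bound for this problem.

The answer is governed by the function which drives EA,

$$\phi(x;\theta)=\tfrac12\{|\nabla A(x;\theta)|^2+\operatorname{tr}\nabla^2A(x;\theta)\}.$$

Suppose that $\nabla^2\phi\ge-\kappa I$. If $\kappa\Delta^2<\pi^2$, the program of [4] can be carried out in polynomial time, for arbitrary data. If $\kappa\Delta^2>\pi^2$, it cannot. In the second case the obstruction applies to every estimator, including those based on moments, simulation or Bayesian computation.

The upper bound builds on known ideas. Log-concavity of Feynman–Kac path measures goes back to [8]. We use annealed importance sampling [18] with backward kernels [10], analyzed through a reference chain with exact marginals as in [13], and the Poisson estimator [5, 21].

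The lower bound is the main contribution. That a law may be easy to generate and hard to evaluate is familiar from [16], and one-way functions were used in [14] to show that conditional sampling with generative diffusion models is intractable. Hardness of the MLE in an exponential family is proved in [19], where another estimator remains effective. The new step here is a mechanism which hides a computation between consecutive observations of (1) as soon as $\kappa\Delta^2$ exceeds $\pi^2$.

Section 2 states the two main theorems, and Section 3 derives their consequences for maximum likelihood and bridge simulation. Section 4 gives an example. Section 5 treats explicit and stationary models. The proofs are in Sections 6 and 7, and Section 8 discusses what remains open. An Appendix constructs an auxiliary function.

**2. Basic notation and statement of the main results.** Let $\kappa\ge0$, $K\ge\max(\kappa,1)$ and $\Gamma\ge1$. We assume, for all $x,\theta,\theta'$:

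(C$_0$) $A(\cdot;\theta)$ is $C^4$ with $\|\nabla^2A\|\le K$, and $A,\phi,\nabla\phi$ are continuous in $(x,\theta)$;

(C$_1$) $-\kappa I\le\nabla^2\phi(x;\theta)\le KI$;

(C$_2$) $|\nabla\phi(0;\theta)|\le\Gamma$, and $|A(x;\theta)-A(x;\theta')|+|\phi(x;\theta)-\phi(x;\theta')|\le\Gamma(1+|x|^2)|\theta-\theta'|$.

Write $L(\theta)=p_\Delta(v,w;\theta)$ for one factor of the likelihood, and $\mathcal N_\Delta$ for the $\mathcal N(0,\Delta I)$ density. As in [4], Girsanov's theorem and Itô's formula give

$$L(\theta)=\mathcal N_\Delta(w-v)\,e^{A(w;\theta)-A(v;\theta)}\,L_*(\theta),\qquad L_*(\theta)=\mathbb E\exp\Big\{-\int_0^\Delta\phi(X_s;\theta)\,ds\Big\},\tag{2}$$

where $X$ is a Brownian bridge from $v$ to $w$.

An algorithm accesses the model through *evaluations*. In Theorem 1 an evaluation returns $A$, $\phi$ and $\nabla\phi$ at one point $(x,\theta)$. Evaluations, arithmetic operations, elementary functions and standard random variables all have unit cost. In Theorem 2 only evaluations are counted, and each may return all derivatives of $A$ at $x$, for all $\theta$ at once.

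THEOREM 1. *Assume* (C$_0$)–(C$_2$) *and $\mu:=1-\kappa\Delta^2/\pi^2>0$. Let $|v|,|w|\le\Gamma$ and $0<\epsilon<1$. There are a random element $\Xi$, whose law does not depend on $\theta$, and a positive function $L(\Xi,\theta)$ such that:*

(i) $\mathbb E[L(\Xi,\theta)]=L(\theta)$ *for every $\theta$;*

(ii) *w.p.1, $\theta\mapsto L(\Xi,\theta)$ is continuous;*

(iii) $\mathbb E|L(\Xi,\theta)/L(\theta)-1|\le\epsilon$ *for every $\theta$;*

(iv) *the expected cost of computing $L(\Xi,\theta)$ is bounded by a universal polynomial in $d,K,\Gamma,\Delta,1/\Delta,1/\mu$ and $1/\epsilon$.*

*The same computation produces a path within total variation distance $\epsilon$ of the diffusion bridge from $v$ to $w$. This path can be revealed at any finite set of times.*

For $d\ge4$ and $n_0\ge2$, put $k=\lfloor d/2\rfloor-1$ and $\epsilon_0=(n_0d)^{-4}$.

THEOREM 2. *Let $\kappa\Delta^2>\pi^2$. There is a constant $C=C(\kappa,\Delta)$ with the following property. For all $d\ge4$ and $n_0\ge2$ there is a finite family $\mathfrak M$ of models* (1), *with $\Theta=[-1,1]$ and $V_0=0$, satisfying* (C$_0$)–(C$_2$) *with*

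$$K=C\log^2(n_0d),\qquad\Gamma=(n_0d)^C,\qquad|\nabla A|\le\Gamma,$$

*such that the following hold for every $n\le n_0$.*

(i) *In every model of $\mathfrak M$, for all $\theta\in\Theta$ and $t>0$,*

$$\mathrm P_\theta\Big[\sup_{|\theta'-\theta|\ge t}\mathfrak L_n(\theta')\ge\tfrac12\mathfrak L_n(\theta)\Big]\le Ce^{-nt^2/16}+\frac C{n_0d}.$$

*In particular, this bounds the probability that the MLE has error at least $t$.*

(ii) *Let $\tilde\theta$ be any randomized estimator which uses the data and at most $N$ adaptively chosen evaluations. Draw the model uniformly from $\mathfrak M$. Then, for every $\theta$, the laws of $\tilde\theta$ under $\theta$ and under $-\theta$ are within total variation distance $nN2^{-k}+\epsilon_0$. Consequently, for some model in $\mathfrak M$ and some $\theta\in\{-1,1\}$,*

$$\mathrm P_\theta[\,|\tilde\theta-\theta|\ge1\,]\ge\tfrac12\big(1-nN2^{-k}-\epsilon_0\big).$$

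REMARK 1. Take $n_0$ to be any polynomial in $d$. The constants in Theorem 2 are then polynomial in $d$, and so is the size of the data with high probability. The same models, observed at any interval shorter than $\pi/\sqrt\kappa$, are covered by Theorem 1. They have bounded $\phi$, so they belong to the simplest class handled by EA.

REMARK 2. Replacing $V_s$ by $V_{\Delta s}/\sqrt\Delta$ replaces $\kappa$ by $\kappa\Delta^2$, and changes $K$ and $\Gamma$ by factors polynomial in $\Delta$ and $1/\Delta$. We therefore take $\Delta=1$ in the proofs.

**3. Maximum likelihood and bridge simulation.** Below the threshold, the likelihood can be maximized globally in polynomial time.

COROLLARY 1. *Under the assumptions of Theorem 1, fix the parameter dimension $\ell$ and consider any data of norm at most $\Gamma$. There is an algorithm whose output satisfies $\mathfrak L_n(\tilde\theta)\ge(1-\epsilon)\sup_\theta\mathfrak L_n(\theta)$ with probability at least $1-\epsilon$. Its expected cost is polynomial in $n$ and the quantities in Theorem 1(iv).*

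PROOF. By (9) below, there is a grid $\Theta_0\subset\Theta$ of polynomial size on which $\mathfrak L_n$ attains $e^{-\epsilon/2}$ times its supremum. Estimate each factor at each grid point by Theorem 1, with accuracy $\epsilon^2/(8n^2|\Theta_0|)$. By Markov's inequality, with probability at least $1-\epsilon$ all relative errors are at most $\epsilon/(8n)$. Return the grid point with the largest estimated likelihood. □

Above the threshold, both this task and bridge simulation are exponentially hard on typical data.

COROLLARY 2. *Consider the family $\mathfrak M$ of Theorem 2 and an algorithm making at most $N$ evaluations.*

(a) *Let $d$ and $n\le n_0$ exceed a constant depending on $\kappa,\Delta$. Suppose that $\mathfrak L_n(\tilde\theta)\ge\frac12\sup\mathfrak L_n$ with probability at least $0.9$, in every model and under $\theta=\pm1$. Then $N\ge2^{k-1}/n$.*

(b) *Let $\theta=0$. Suppose that the algorithm receives $V_\Delta$ and returns $V'$. If in every model the law of $(V_\Delta,V')$ is within total variation distance $1/4$ of that of $(V_\Delta,V_{\Delta/2})$, then $N\ge2^{k-1}-1$.*

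PROOF. In (a), Theorem 2(i) gives $\mathrm P_\theta[|\tilde\theta-\theta|\ge1]\le0.2$, and Theorem 2(ii) gives the bound. Part (b) is proved in Section 7.6. □

**4. An illustration.** Consider $d$ coupled oscillators on a graph of maximal degree $r$, with

$$A(x;\theta)=\theta\sum_{i\sim j}\cos(x_i-x_j),\qquad|\theta|\le1.$$

Here $\phi=\frac12|\nabla A|^2-A$, so

$$\nabla^2\phi=(\nabla^2A)^2+\nabla^3A[\nabla A]-\nabla^2A.$$

We have $|\partial_iA|\le r$ and $\sum_{i\sim j}(e_i-e_j)^2\le2r|e|^2$. The last two matrices therefore have norms at most $4r^2$ and $2r$. Thus (C$_1$) holds with $\kappa=4r^2+2r$ and $K=8r^2+2r$, for every $d$. On a ring of any length, Corollary 1 applies whenever $\Delta\le0.7$.

**5. Explicit and stationary models.** Theorem 2 restricts access to the drift. If the formula for the drift is known, the same conclusion follows from a standard assumption. A *one-way permutation* is a sequence of polynomial-time permutations of $\{0,1\}^k$ which polynomial-size circuits invert, at a random point, only with probability $k^{-\omega(1)}$.

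THEOREM 3. *Assume that one-way permutations exist. Let $\Delta=1$ and $\kappa>\pi^2$, and let $n=n_0\ge2$ be a polynomial in $d$. There is a sequence of models, one for each $d\ge4$, with the regularity and the property* (i) *stated in Theorem 2, such that:*

(a) *$A$ and its first four derivatives can be computed to accuracy $\eta$ in time polynomial in $d$ and $1/\eta$;*

(b) *if $\theta$ is uniform on $\{-1,1\}$, any polynomial-size circuit which reads the data to polynomially many digits outputs $\theta$ with probability at most $1/2+1/d$, for all large $d$.*

The models of Theorem 2 are transient. For gradient models in equilibrium, explicit moment conditions are available [15]. For general drifts, stationarity does not remove the obstruction.

THEOREM 4. *Let $\Delta=1$. For all $d\ge4$ and $n_0\ge2$ there is a finite family of models $dV_s=b(V_s;\theta)\,ds+dB_s$, $\theta\in[-1,1]$, on a flat torus of dimension $d$, with the following properties. The side of the torus, $b$ and its first four derivatives are bounded by $(n_0d)^C$. The uniform law is invariant for every $\theta$. Parts* (i) *and* (ii) *of Theorem 2 hold for the stationary process, with evaluations of $b$ in place of $A$.*

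**6. Proof of Theorem 1.** We suppress $\theta$, and integrals in time are over $[0,1]$. The symbol $\mathcal P$ denotes a quantity bounded by a universal polynomial in $d,K,\Gamma,1/\mu$. It may change from line to line.

6.1. *A log-concave skeleton.* Divide $[0,1]$ into $m\ge2$ cells of length $h=1/m$, and put $D=(m-1)d$. Let $\mathcal I$ be a linear isometry from $\mathbf R^D$ onto the polygonal paths on this grid which vanish at $0$ and $1$, with squared norm $\int|\dot y|^2$. Set

$$x(s)=v+s(w-v)+(\mathcal Iz)(s).$$

If $z$ is standard Gaussian and $b$ consists of independent Brownian bridges from $0$ to $0$ on the cells, then $x+b$ is a Brownian bridge from $v$ to $w$.

Let $\bar x(s)$ be the average of $x$ over the cell containing $s$, and let $g=\nabla\phi(\bar x)$. Define

$$\Phi(z)=\int\phi(\bar x),\qquad U_\beta(z)=\tfrac12|z|^2+\beta\Phi(z),\qquad\pi_\beta\propto e^{-U_\beta},\qquad0\le\beta\le1,$$

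and $Z=\mathbb E_{\pi_0}[e^{-\Phi}]$. The inequalities of Jensen and Wirtinger give

$$\int|\overline{\mathcal Iz}|^2\le\int|\mathcal Iz|^2\le|z|^2/\pi^2.$$

Hence $\mu I\le\nabla^2U_\beta\le MI$, with $M=1+K$. Also

$$|\nabla\Phi(0)|\le\mathcal P,\qquad\sup_s|g|^2+\int|\dot x|^2\le\mathcal P(1+|z|^2).\tag{3}$$

Let $z^*$ minimize $U_\beta$, so that $|z^*|\le\mathcal P$. For $0\le t<\mu/2$, integration by parts shows that $|z-z^*|^2$ has mean at most $D/(\mu-2t)$ under the density proportional to $\exp\{-U_\beta+t|z-z^*|^2\}$. Integrating over $t$ yields

$$\log\mathbb E_{\pi_\beta}[e^{t|z|^2}]\le\mathcal Pmt,\qquad0\le t\le\mu/8.\tag{4}$$

In particular $\mathbb E_{\pi_\beta}|z|^4\le\mathcal Pm^2$, and $G^2:=\sup_\beta\mathbb E_{\pi_\beta}|\nabla\Phi|^2\le\mathcal Pm$.

6.2. *Annealing.* Let $J=m^6$, $\eta=m^{-4}$ and $\beta_j=j/J$. Let $q_j(z,\cdot)$ be the $\mathcal N(z-\eta\nabla U_{\beta_j}(z),2\eta I)$ density. Draw $z_0\sim\pi_0$ and $z_j\sim q_j(z_{j-1},\cdot)$ for $j\le J$, and call the law of this chain $\mathbb F$. Put

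$$W=e^{U_0(z_0)-U_1(z_J)}\prod_{j=1}^J\frac{q_j(z_j,z_{j-1})}{q_j(z_{j-1},z_j)}.$$

Then $W/Z=d\mathbb B/d\mathbb F$, where under $\mathbb B$ we draw $z_J\sim\pi_1$ and then $z_{j-1}\sim q_j(z_j,\cdot)$. Thus

$$\mathbb E[Wf(z_J)]=Z\,\mathbb E_{\pi_1}[f]\qquad\text{for }f\ge0.\tag{5}$$

LEMMA 1. $\mathbb E|W/Z-1|\le\mathcal Pm^{-1/2}$.

PROOF. We use two standard facts.

First, for a $\mu$-strongly log-concave law $\pi$, the logarithmic Sobolev and Talagrand inequalities [2] bound the squared quadratic Wasserstein distance from $\nu$ to $\pi$ by $\mu^{-2}\int|\nabla\log(d\nu/d\pi)|^2d\nu$. So the distance between $\pi_{\beta_{j-1}}$ and $\pi_{\beta_j}$ is at most $\varpi=G/(\mu J)$.

Second, for progressively measurable $u$, the law of $B+\int_0^\cdot u$ has relative entropy at most $\frac12\mathbb E\int|u|^2$ with respect to Wiener measure [17].

Define a Markov chain $\mathbb Q$ with marginals $\pi_{\beta_j}$ as follows. From $z_{j-1}$, run the Langevin diffusion

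$$dY=-\nabla U_{\beta_{j-1}}(Y)\,dt+\sqrt2\,dB$$

for time $\eta/2$. Jump by a vector $\zeta$ according to an optimal coupling of $\pi_{\beta_{j-1}}$ and $\pi_{\beta_j}$. Then run the Langevin diffusion for $U_{\beta_j}$ for time $\eta/2$, arriving at $z_j$. Both diffusions are reversible, so the time reversal of $\mathbb Q$ has the same form.

Write $z=z_{j-1}$, and spread the jump over the second half of the step. This gives

$$z_j=z-\eta\nabla U_{\beta_j}(z)+\sqrt2\Big(B_\eta+\int_0^\eta u_t\,dt\Big),$$

with $u$ adapted and

$$\sqrt2\,|u_t|\le M|Y_t-z|+|\nabla\Phi(Y_t)|/J+2|\zeta|/\eta.$$

By the spectral theorem, a stationary Langevin diffusion has mean squared displacement at most $2Dt$ over time $t$. Hence $\mathbb E|Y_t-z|^2\le3(2D\eta+\varpi^2)$. The expected relative entropy of the step with respect to $q_j(z,\cdot)$ is therefore at most a constant times $M^2(D\eta^2+\varpi^2/\eta)$. Summing over $j$,

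$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb F)\le\mathcal Pm\{J\eta^2+(J\eta)^{-1}\}\le\mathcal P/m.$$

The same argument in reversed time bounds $\mathrm{KL}(\mathbb Q\,\|\,\mathbb B)$. Pinsker's inequality now bounds the total variation distance between $\mathbb F$ and $\mathbb B$, which equals $\frac12\mathbb E|W/Z-1|$. □

6.3. *Removal of the discretization error.* Put $c=K+1$ and

$$\delta=\phi(x+b)-\phi(\bar x),\qquad\alpha=\tfrac12|g|^2+c|x-\bar x|^2,\qquad\psi=\alpha+c|b|^2-\delta.$$

Taylor's theorem gives $|\delta|\le\alpha+c|b|^2$, so $0\le\psi\le2(\alpha+c|b|^2)$. Since $\int g\cdot(x-\bar x)=0$, it also gives

$$\Big|\int\delta-\int g\cdot b\Big|\le\frac{Kh^2}{12}\int|\dot x|^2+K\int|b|^2.\tag{6}$$

Let $\gamma=\sqrt{2c}$. By the Cameron–Martin formula, when $b$ consists of Brownian bridges,

$$\mathbb E\,e^{-c\int|b|^2}=k_m:=(\gamma h/\sinh\gamma h)^{md/2}.$$

Under the law tilted by $k_m^{-1}e^{-c\int|b|^2}$, the coordinates of $b$ on different cells are independent centered Gaussian processes. Their covariance is

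$$\sinh(\gamma s)\sinh(\gamma(h-t))/(\gamma\sinh\gamma h),\qquad0\le s\le t\le h.$$

Draw $b$ from this tilted law, at the points of an independent Poisson process $\Psi$ of rate $\lambda=m^3$ on $[0,1]$. Set

$$\hat C(z)=k_m\,e^{-\int\alpha}\prod_{s\in\Psi}\{1+\psi(s)/\lambda\}>0.$$

The integral of $\alpha$ is explicit. Averaging over $\Psi$,

$$\mathbb E[\hat C\mid z,b]=k_m\exp\Big\{c\int|b|^2-\int\delta\Big\}.\tag{7}$$

Thus $\mathbb E[\hat C\mid z]$ is the mean of $e^{-\int\delta}$ under Brownian bridges. For $z\sim\pi_1$ it follows that $\mathbb E[\hat C]=L_*/Z$.

LEMMA 2. *Let $z\sim\pi_1$. For $m\ge\mathcal P$,*

$$-\mathcal P/m\le\mathbb E[\log\hat C]\le\log\mathbb E[\hat C]\le\mathcal P/m.\tag{8}$$

PROOF. Under Brownian bridges, $\int g\cdot b$ is centered Gaussian with variance $h^2\int|g|^2/12$, and

$$\mathbb E\,e^{2K\int|b|^2}=\{2\sqrt Kh/\sin(2\sqrt Kh)\}^{md/2}\le e^{\mathcal P/m}.$$

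By (3), (6) and the Cauchy–Schwarz inequality,

$$\mathbb E[\hat C\mid z]\le\exp\{\mathcal P/m+\mathcal P|z|^2/m^2\}.$$

The upper bound follows from (4).

For the lower bound, use $\lambda\log(1+\psi/\lambda)\ge\psi-\psi^2/(2\lambda)$ to get

$$\mathbb E[\log\hat C]\ge\log k_m+\mathbb E\Big[c\int|b|^2-\int\delta\Big]-\frac1{2\lambda}\mathbb E\int\psi^2.$$

The first term is at least $-\mathcal P/m$. So is the second, by (3), (4), (6) and $\mathbb E[b]=0$. Finally, $\mathbb E\int\psi^2\le\mathcal Pm^2$ by (3) and (4). □

6.4. *The estimator.* Let $\Xi$ consist of $\Psi$ and the Gaussian variables used above. Define $L(\Xi,\theta)$ by substituting $W\hat C(z_J)$ for $L_*$ in (2).

Unbiasedness follows from (5) and (7). For fixed $\Xi$, the estimator is a finite composition of functions continuous in $\theta$. By (8) and Pinsker's inequality,

$$\mathbb E_{\pi_1}\big|\hat C/\mathbb E_{\pi_1}[\hat C]-1\big|\le\mathcal Pm^{-1/2}.$$

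Together with (5) and Lemma 1, this gives

$$\mathbb E|W\hat C/L_*-1|\le\mathbb E_{\pi_1}\big|\hat C/\mathbb E_{\pi_1}[\hat C]-1\big|+\mathbb E|W/Z-1|\le\mathcal Pm^{-1/2}.$$

Taking $m$ of order $\mathcal P\epsilon^{-2}$ proves (iii) and (iv).

By (5) and (7), the path $x+b$ built from $z_J$ and weighted by $W\hat C/L_*$ has exactly the law of the diffusion bridge. The assertion about bridges therefore follows from (iii). □

We record a bound used in Corollary 1. Jensen's inequality, (C$_2$) and (4) give $|\log Z(\theta)-\log Z(\theta')|\le\mathcal Pm|\theta-\theta'|$. Combining this with (2) and (8), for every $m\ge\mathcal P$,

$$|\log L(\theta)-\log L(\theta')|\le\mathcal P/m+\mathcal Pm|\theta-\theta'|.\tag{9}$$

**7. Proof of Theorems 2–4.** Notation from Section 6 is not carried over. Let $\kappa>\pi^2$ and $d=2k+2$; for odd $d$, append an independent Brownian coordinate. A point of the state space is $(T,z,y)$, with $T\in\mathbf R$, $z\in\mathbf R^k$ and $y=(y_0,\dots,y_k)$.

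The coordinate $T$ acts as a clock. Between two observations, the noise in $z$ is first magnified and then shrunk back. This takes time slightly more than $\pi/\sqrt\kappa$, which is where the threshold enters.

While $z$ is large, a perturbation with very small Hessian can read a random word $\nu$ from it. The perturbation writes $f(\nu)$ and $\theta\beta(\nu)$ into $y$, where $f$ is a bijection and $\beta$ is a sign. The next observation of $z$ says almost nothing about $\nu$. To learn the sign of $\theta$, one must therefore invert $f$.

7.1. *Scales.* We use the integers

$$P=C_1(n_0d)^{10},\qquad U=P^{C_2},\qquad Q=U^{C_3},\qquad R=2Q^{C_4},$$

and the amplitude $H=\sqrt{2\log P}$. The exponents $C_2,C_3,C_4$ are large absolute constants, chosen in this order. The factor $C_1$ is then large in terms of $\kappa$. Multiplicative constants $C$ depend on $\kappa$ only. In bounds written as $P^C$, $U^C$ or $Q^C$, the exponent is absolute and does not depend on $C_1,\dots,C_4$.

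The next lemma is proved in the Appendix. Put $\mathcal W=[3/8,5/8]$.

LEMMA 3. *There are $\omega^2<\kappa$ and $\tau>0$ such that, for all large $U$, some smooth $1$-periodic function $u$ satisfies*

$$1\le u\le U^2,\qquad u=1\text{ on }[-\tau,\tau],\qquad u\ge U\text{ on }\mathcal W,\qquad\ddot u\ge-\omega^2u.$$

*Moreover $|\dot u|\le Cu\log U$, $|\ddot u|\le Cu\log^2U$, and the first six derivatives of $u$ are bounded by $U^2$.*

7.2. *The magnifying potential.* Let $\chi_0$ be smooth and odd, with $\chi_0(q)=q$ on $[-1,1]$, $|\chi_0|\le2$ and $-U^{-3}\le\chi_0'\le1$. We can take its support in $[-CU^3,CU^3]$ and its first six derivatives bounded by $C$. Set

$$\chi(q)=Q\chi_0(q/Q),\qquad X(s,q)=q+(u(s)-1)\chi(q),\qquad J=\partial_qX=1+(u-1)\chi'.$$

Where $\chi'\ge0$ we have $J\ge\max(1,u\chi')$. Where $\chi'<0$ we have $J\ge1/2$. So $X(s,\cdot)$ is a diffeomorphism of $\mathbf R$, and we may define $a(s,z)$ by

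$$a(s,0)=0,\qquad\partial_za(s,X(s,q))=\dot u(s)\chi(q).$$

Differentiating this identity in $s$ shows that $\partial_z\{\partial_sa+\frac12(\partial_za)^2\}=\ddot u\chi(q)$ at $z=X(s,q)$. Therefore

$$\partial_z^2a=\frac{\dot u\chi'}J,\qquad\partial_z^2\Big\{\partial_sa+\frac12(\partial_za)^2\Big\}=\frac{\ddot u\chi'}J.$$

Where $\chi'<0$, both expressions are at most $2/U$ in absolute value. Where $\chi'\ge0$, use $J\ge u\chi'$ and Lemma 3. We obtain everywhere

$$|\partial_z^2a|\le C\log U,\qquad-\omega^2\le\partial_z^2\Big\{\partial_sa+\frac12(\partial_za)^2\Big\}\le C\log^2U.\tag{10}$$

By scaling, $a(s,z)=Q^2a_0(s,z/Q)$, where $a_0$ is built in the same way from $\chi_0$. Since $J\ge1/2$ and $\chi_0$ has compact support, $a_0$ and its derivatives up to order four are bounded by $U^C$. In particular,

$$|\partial_z^4a|\le U^C/Q^2.\tag{11}$$

Finally,

$$\partial_za(s,z)=z\,\dot u(s)/u(s)\qquad\text{for }|z|\le Qu(s).\tag{12}$$

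7.3. *The family of models.* A model is indexed by a bijection $f:\{0,1\}^k\to\{-1,1\}^k$ and a function $\beta:\{0,1\}^k\to\{-1,1\}$.

Let $\rho:\mathbf R\to[0,1]$ be smooth and $1$-periodic, with $|\rho^{(j)}|\le CP^j$ for $j\le4$. We require $\rho=0$ within distance $1/P$ of $\mathbf Z$, and $\rho=1$ at distance at least $2/P$ from $\mathbf Z$. For $q\in\mathbf R^k$ define the word

$$\nu(q)=(\lfloor Pq_j\rfloor\bmod2)_{j\le k}$$

and the vector

$$F(q;\theta)=\mathbb I[\,|q|_\infty<Q\,]\prod_{j=1}^k\rho(Pq_j)\times\big(\theta\beta(\nu(q)),\,Hf(\nu(q))\big)\in\mathbf R^{k+1}.$$

This is smooth, since it vanishes near the boundary of each cube of the grid $P^{-1}\mathbf Z^k$. Its derivatives up to order four are bounded by $P^C$. We call the set where the product equals one the *plateau*.

Let $\xi\ge0$ be a fixed smooth $1$-periodic function supported in $\mathcal W+\mathbf Z$, with $\int_0^1\xi=1$. Let $\varsigma(y)=P\varsigma_0(y/P)$, where $\varsigma_0$ is smooth, compactly supported and equal to the identity on $[-1,1]$. Put

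$$c(s,z,y;\theta)=\xi(s)\sum_{j=0}^kF_j(z/u(s);\theta)\,\varsigma(y_j),\qquad\tilde A=\sum_{j=1}^ka(s,z_j)+c,$$

$$A(T,z,y;\theta)=RT+\tilde A(T/R,z,y;\theta).$$

All derivatives of $\tilde A$ up to order four are bounded by $Q^C$. An evaluation of $A$ at $(T,z,y)$ depends on $(f,\beta)$ only through their values at the single word $\nu(z/u(T/R))$.

We now check (C$_0$)–(C$_2$). With $\nabla$ acting on $(z,y)$,

$$\phi=\frac{R^2}2+\tilde\phi+\frac{(\partial_s\tilde A)^2+\partial_s^2\tilde A}{2R^2},\qquad\tilde\phi=\partial_s\tilde A+\tfrac12|\nabla\tilde A|^2+\tfrac12\operatorname{tr}\nabla^2\tilde A.$$

Each derivative in $T$ contributes a factor $1/R$. Up to an error of norm $Q^C/R$, the Hessian of $\phi$ is thus the Hessian of $\tilde\phi$ in $(z,y)$, bordered by zeros.

On the support of $c$, (12) applies, and $\partial_s+(\dot u/u)\,z\cdot\nabla_z$ annihilates functions of $z/u(s)$. Hence

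$$\tilde\phi=\sum_{j=1}^k\Big\{\partial_sa+\tfrac12(\partial_za)^2+\tfrac12\partial_z^2a\Big\}(s,z_j)+\dot\xi\sum_{j=0}^kF_j\,\varsigma(y_j)+\tfrac12|\nabla c|^2+\tfrac12\operatorname{tr}\nabla^2c.$$

The first sum has a diagonal Hessian, controlled by (10) and (11). In the other terms, each $z$-derivative of $F(z/u)$ contributes a factor $1/u\le1/U$. The parts of their Hessian containing no such derivative are diagonal in $y$ and of size at most $CH^2/P$. Their Hessian therefore has norm at most $CH^2/P+P^C/U$.

Since $\omega^2<\kappa$, the choice of scales gives

$$-\kappa I\le\nabla^2\phi\le C\log^2U\cdot I.$$

The same estimates give $\|\nabla^2A\|\le C\log U$ and, for the full gradient,

$$|\partial_\theta\nabla A|\le C.\tag{13}$$

Condition (C$_2$) and the bound on $|\nabla A|$ hold with $\Gamma=R^C$.

7.4. *Reduction to a Gaussian experiment.* Write $V=(T,Z,Y)$. In the *ideal experiment*, $(T_i,Z_i)_{i\le n}$ has a law which does not depend on $(\theta,f,\beta)$. Independently of it,

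$$Y_i-Y_{i-1}=\big(\theta\beta(\nu_i),\,Hf(\nu_i)\big)+e_i,\qquad1\le i\le n,\tag{14}$$

where the words $\nu_i$ are uniform, the vectors $e_i$ are standard Gaussian, and all of these are independent.

Let $S_i$ be coordinate $0$ of $Y_i-Y_{i-1}$, and let $\sigma_i\in\{-1,1\}^k$ collect the signs of the other coordinates. In the ideal experiment, $\sigma_i=f(\nu_i)$ for all $i\le n$ except with probability at most $2nk/P\le\epsilon_0/2$.

LEMMA 4. *For all $\theta,f,\beta$ and $n\le n_0$, the law of the data is within total variation distance $\epsilon_0/2$ of the ideal experiment. Moreover, under the model, $\sigma_1=f(\nu(Z_{1/2}/u(1/2)))$ with probability at least $1-\epsilon_0$.*

PROOF. Consider the auxiliary process started at $0$ and given by

$$dT=R\,dt+dB^T,\qquad dZ=(\dot u/u)Z\,dt+dB^Z,$$

$$dY=\xi(t)\big(\theta\beta(\nu_i),Hf(\nu_i)\big)\,dt+dB^Y,\qquad i-1\le t\le i.$$

Here

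$$q_t=Z_t/u(t)=\int_0^tu^{-1}\,dB^Z,\qquad t_i=i-5/8,\qquad\nu_i=\nu(q_{t_i}).$$

The drift is adapted, because $\xi$ vanishes on $[i-1,t_i]$. The increments of $Y$ have the form (14).

Condition on $(T_i,Z_i)_{i\le n}$, and note that $Z_i=q_i$. Since $u=1$ on $[-\tau,\tau]$, the increments of $q$ over $[i-1,t_i]$ and $[t_i,i]$ each have variance at least $\tau$ per coordinate. The coordinates of the $q_{t_i}$ are thus conditionally independent Gaussian variables of variance at least $\tau/2$.

For such a variable $q$, comparing a Riemann sum with its integral shows that $Pq\bmod2$ has density $1/2+\mathcal O(1/P)$ on $[0,2)$. So the words are conditionally within total variation distance $Cnk/P$ of independent uniform words. Also, except with probability $Cnk/P$, every coordinate of every $Pq_{t_i}$ is at distance at least $3/P$ from $\mathbf Z$.

Let $\tau^*$ be the first time at which one of the following fails:

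- $|B^T_t|\le\sqrt R$, $|q_t|_\infty\le Q-1$ and $|Y_t|_\infty\le P$;
- if $t\in i-1+\mathcal W$, then $q_t$ lies on the plateau of the grid cube containing $q_{t_i}$.

On each window $i-1+\mathcal W$ we have $u\ge U$. By Doob's inequality, some coordinate of $q$ moves by more than $P^{-2}$ within some window with probability at most $nkP^4/U^2$. Doob's inequality and $nH\le P/2$ also control the first three conditions. Hence $\mathrm P[\tau^*\le n]\le Cnd/P$.

Before $\tau^*$, the auxiliary drift equals $(R,\nabla\tilde A(t,Z,Y))$. This uses (12), the identity $\varsigma'=1$ on $[-P,P]$, and the vanishing of $\nabla F$ on the plateau. The drift of the model is

$$\big(R+R^{-1}\partial_s\tilde A,\ \nabla\tilde A\big)(T/R,Z,Y),$$

and $|T/R-t|\le R^{-1/2}$. The two drifts therefore differ by at most $Q^CR^{-1/2}$ before $\tau^*$.

Apply Girsanov's theorem and Pinsker's inequality up to $\tau^*\wedge n$. The two path laws on $[0,n]$ are within total variation distance

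$$\mathrm P[\tau^*\le n]+\sqrt n\,Q^CR^{-1/2}\le Cnd/P.$$

Both assertions follow from the choice of $P$. □

7.5. *The likelihood locates the parameter.* Define

$$\theta^*=\frac1n\sum_{i=1}^n\beta(f^{-1}(\sigma_i))\,S_i.$$

In the ideal experiment, $\theta^*$ coincides with an $\mathcal N(\theta,1/n)$ variable except with probability $\epsilon_0/2$. By Lemma 4, for all $\theta$ and $r>0$,

$$\mathrm P_\theta[\,|\theta^*-\theta|\ge r/2\,]\le\alpha(r):=2e^{-nr^2/8}+\epsilon_0.$$

The drift is affine in $\theta$. The likelihood ratio of the full path with respect to $\theta=0$ therefore has the form $\exp\{\theta\mathcal M-\theta^2\mathcal V/2\}$, with $\mathcal V$ bounded. By (13),

$$\mathbb E_\theta[(\mathcal M-\theta\mathcal V)^2]=\mathbb E_\theta[\mathcal V]\le Cn.\tag{15}$$

Conditioning on the data shows that $\mathfrak L_n$ is smooth in $\theta$. It also shows that, for any event $E$ determined by the data,

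$$\int_E|\partial_\theta\mathfrak L_n(\theta)|\le\{Cn\,\mathrm P_\theta[E]\}^{1/2},$$

the integral being over the data.

Fix $\theta$ and $t$, and let $E=\{|\theta^*-\theta|<t/2\}$. Then $\mathrm P_\theta[E^c]\le\alpha(t)$, and $\mathrm P_{\theta\pm r}[E]\le\alpha(r)$ for $r\ge t$. If $\theta+t\le1$, the fundamental theorem of calculus gives

$$\mathrm P_\theta\Big[E,\ \sup_{\theta'\ge\theta+t}\mathfrak L_n(\theta')\ge\tfrac12\mathfrak L_n(\theta)\Big]\le2\int_E\sup_{\theta'\ge\theta+t}\mathfrak L_n(\theta')\le2\alpha(t)+C\sqrt n\int_t^2\sqrt{\alpha(r)}\,dr.$$

The right-hand side is at most $Ce^{-nt^2/16}+C\sqrt{n\epsilon_0}$. The range $\theta'\le\theta-t$ is treated in the same way. This proves Theorem 2(i).

7.6. *Few evaluations do not locate it.* Draw $f$ and $\beta$ uniformly and independently, and work in the ideal experiment. Put $\beta^*=\beta\circ f^{-1}$ and $o_i=f(\nu_i)$. Then $f$, $\beta^*$ and $(o_i)_{i\le n}$ are independent and uniform.

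The data depend on the model and the parameter only through the pairs $(o_i,\theta\beta^*(o_i))$. An evaluation is determined by $(f(\nu),\beta^*(f(\nu)))$ for one word $\nu$ chosen by the algorithm.

Run the algorithm a second time with the same noise and the same internal randomness. In the second run, replace $\theta$ by $-\theta$ and reverse the sign of $\beta^*$ on $\{o_1,\dots,o_n\}$. This reversal preserves the joint law of $f,\beta^*,(o_i)$. The two runs receive identical data. They also receive identical answers until some queried word has $f(\nu)\in\{o_1,\dots,o_n\}$.

Condition on all the variables except $f$. The values of $f$ at distinct, adaptively chosen words form a uniform sample without replacement from $\{-1,1\}^k$. So the two runs differ with probability at most $nN2^{-k}$. Applying Lemma 4 under $\theta$ and under $-\theta$ adds $\epsilon_0$.

This proves the first assertion of Theorem 2(ii). For the second, apply it to the event $\{\tilde\theta>0\}$ with $\theta=1$. □

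To prove Corollary 2(b), note that by Lemma 4 the output $V'$ determines a preimage of $\sigma_1$ under $f$ with probability at least $3/4-\epsilon_0$. In the ideal experiment with $\theta=0$, the data are independent of $f$. Counting the output as one more query, a preimage is then found with probability at most $(N+1)2^{-k}$. Hence $(N+1)2^{-k}\ge3/4-2\epsilon_0\ge1/2$. □

7.7. *Proof of Theorem 3.* By the theorem of Goldreich and Levin [12], the assumption provides a polynomial-time bijection $f$ and a polynomial-time sign $\beta$ with the following property. For uniform $\nu$, polynomial-size circuits distinguish $(f(\nu),\beta(\nu))$ from $(f(\nu),-\beta(\nu))$ only with advantage $k^{-\omega(1)}$. Changing one pair at a time extends this to polynomially many independent pairs.

Use the model of Section 7.3 with this $(f,\beta)$, with $\omega$ rational and with computable cut-off functions. Sections 7.3–7.5 apply to every $(f,\beta)$. Computing $A$ and its derivatives requires elementary functions, one-dimensional inversions and integrals with polynomial bounds, and one evaluation of $(f,\beta)$. This proves (a).

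Suppose that (b) fails. By Lemma 4, some circuit distinguishes $\theta=1$ from $\theta=-1$ in the ideal experiment with advantage at least $2/d-\epsilon_0$, for infinitely many $d$. By averaging, we may fix the noise $(e_i)$ and the variables $(T_i,Z_i)$ without reducing this advantage.

Each rounded coordinate of $Y_i$ is then a function of an integer in $[-n,n]$, namely a partial sum of the bits $\theta\beta(\nu_j)$ or of one coordinate of the $f(\nu_j)$. These functions can be tabulated in a circuit of polynomial size. We obtain a circuit which distinguishes $(f(\nu_i),\beta(\nu_i))_{i\le n}$ from $(f(\nu_i),-\beta(\nu_i))_{i\le n}$, a contradiction. □

7.8. *Proof of Theorem 4.* Work on $(\mathbf R/R\mathbf Z)^d$, and omit the indicator from the definition of $F$, which then becomes periodic. Let $\xi\ge0$ now be a smooth $1$-periodic pulse of unit integral, supported in $[0,U^{-2}]+\mathbf Z$, with its first four derivatives bounded by $U^C$. Take

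$$b(T,z,y;\theta)=\big(R,\ 0,\ \xi(T/R)F(z;\theta)\big).$$

This field has zero divergence, so the uniform law is invariant. Start from that law and lift the path to $\mathbf R^d$.

The phase $s_0=T_0/R$ is uniform on $[0,1)$. It lies in $[P^{-1/2},1-P^{-1/2}]$ except with probability $2P^{-1/2}$. On this event, repeat the proof of Lemma 4 with the following choices:

- $q=Z$ and $t_i=i-s_0$;
- the windows are $[t_i,t_i+U^{-2}]$;
- $\xi(t)$ is replaced by $\xi(t+s_0)$.

No bounds on $|q|$ or $|Y|$ are needed. The increments of $q$ within a window again have variance at most $U^{-2}$. The conditional variance of each coordinate of $q_{t_i}$ is at least $P^{-1/2}/2$, so the density of $Pq\bmod2$ is $1/2+\mathcal O(P^{-3/4})$. The total error is at most $CndP^{-1/2}\le\epsilon_0/4$.

In the ideal experiment, the increments of $Y$ can be recovered from their values modulo $R$ except with probability at most $\epsilon_0/4$. Sections 7.5 and 7.6 therefore apply once (15) has a substitute.

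Given the paths of $T$ and $Z$, the parameter enters the lifted data only through independent variables $S_i\sim\mathcal N(\theta m_i,1)$, where

$$|m_i|\le\int_{i-1}^i\xi(T_t/R)\,dt\le1+\|\dot\xi\|_\infty\sup_{t\le n}|B^T_t|/R.$$

The $m_i$ are also bounded by $\|\xi\|_\infty$. So (15) holds for this enlarged sample, with $\mathcal M=\sum m_iS_i$ and $\mathcal V=\sum m_i^2$. □

**8. Discussion.** For the multivariate class proposed in [4], the sampling interval $\pi/\sqrt\kappa$ separates polynomial from exponential cost. The same threshold governs likelihood evaluation, maximum likelihood estimation and bridge simulation. Above it, the data can determine the parameter at the usual rate while no feasible procedure extracts that information. A method with a polynomial guarantee for more widely spaced data must therefore use structure beyond (C$_0$)–(C$_2$).

The results have limitations. The polynomial in Theorem 1 has high degree, and we control the mean absolute error of the estimator, not its variance. The critical case $\kappa\Delta^2=\pi^2$ is not covered. The hard models depend on the largest sample size $n_0$, and their constant $K$ grows like $\log^2(n_0d)$.

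Two questions remain open. The first is whether estimation can be hard with $K$ bounded independently of $n_0$ and $d$. The second is whether, for stationary gradient models above the threshold, polynomial-time estimators can attain the efficiency of the MLE.

## APPENDIX: PROOF OF LEMMA 3

Choose $\omega\in(\pi,2\pi)$ with $\omega^2<\kappa$, and put $\vartheta(s)=\cos(\omega(s-1/2))$. Since $\omega>\pi$, we have $\vartheta(0)=\vartheta(1)<0$. So there are $c_0>0$ and $\tau\in(0,1/8)$ such that $\vartheta\le-2c_0$ on

$$\mathcal E=[0,2\tau]\cup[1-2\tau,1].$$

Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\tau]\cup[1-\tau,1]$ and to $1$ outside $\mathcal E$. With $S(x)=\log(1+e^x)$ and $\Lambda=c_0^{-1}\log U$, define

$$u(s)=1+U\zeta(s)\,S(\Lambda\vartheta(s)),\qquad0\le s\le1,$$

and extend $u$ periodically.

The function $S$ satisfies $0\le S''\le S'\le S\le e^x$ and $xS'(x)\le S(x)$. Each of its derivatives is bounded by a constant times $\min(1,e^x)$. Outside $\mathcal E$,

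$$\ddot u=U\{\Lambda^2\dot\vartheta^2S''-\omega^2\Lambda\vartheta S'\}\ge-\omega^2US\ge-\omega^2u.$$

The same inequalities give $|\dot u|\le C\Lambda u$ and $|\ddot u|\le C\Lambda^2u$ there.

On $\mathcal E$ we have $Ue^{\Lambda\vartheta}\le1/U$. Hence $|\dot u|+|\ddot u|\le C\Lambda^2/U$, and the three bounds hold on $\mathcal E$ as well when $U$ is large.

On $\mathcal W$ we have $\vartheta\ge\cos(\pi/4)$, so $u\ge U$ for large $U$. Finally, $u$ and its first six derivatives are bounded by $CU\Lambda^6\le U^2$. □
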